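\documentclass[a4paper,11pt]{article}
\usepackage[top=2.5cm,bottom=2.5cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype,indentfirst,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\setlist{nosep}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pb}[thm]{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Odd cycles in graphs without a given shorter odd cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ex(n,C_k,C_\ell)$ be the largest number of $k$-cycles in an $n$-vertex graph with no $\ell$-cycle. For odd $k>\ell$, finding this number extends the Erd\H{o}s pentagon problem, and the answer was known for $k=\ell+2$. We solve the problem for all but finitely many such pairs $(k,\ell)$: when $n$ is large, every extremal graph is a blow-up of $C_{\ell+2}$. Grzesik and Kielak conjectured that the balanced blow-up is asymptotically extremal, and Beke and Janzer disproved this for $k$ large in terms of $\ell$. We show that, for large $\ell$, the conjecture holds if $k-\ell\le\frac25\ell^{1/3}$ and fails if $k-\ell\ge33\ell^{1/3}$.
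\end{abstract}
\noindent\textbf{MSC(2020):} 05C35; 05C38

\section{\normalsize Introduction}

For graphs $H$ and $F$, the \textit{generalized Tur\'an number} $\ex(n,H,F)$ is the largest number of copies of $H$ that an $F$-free graph on $n$ vertices can have. The case $H=K_2$ is the classical Tur\'an problem. Alon and Shikhelman~\cite{AS} began the systematic study of the general case.

Pairs of cycles have received particular attention. Gishboliner and Shapira~\cite{GS} found the order of magnitude of $\ex(n,C_k,C_\ell)$ for all $k\ge4$, and Gerbner, Gy\H{o}ri, Methuku and Vizer~\cite{GGMV} did so independently for even cycles. Liu and Wu~\cite{LiuWu} recently obtained the leading term when $k<\ell$ are both even; see also Han and Chen~\cite{HanChen}. The version for oriented graphs was introduced in~\cite{GJ}. There, Li and Wang~\cite{LW} proved that an unbalanced blow-up of the directed triangle asymptotically maximizes the number of directed triangles when a directed cycle of length $3t$ is forbidden. A recurring question in this work is when a blow-up of a cycle is extremal.

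For undirected graphs, $\ex(n,C_k,C_\ell)$ has order $n^k$ in two situations. If $k$ is even and $\ell$ is odd, a complete bipartite graph is asymptotically extremal~\cite{GGMV}. The other situation, in which $k>\ell$ are both odd, is the subject of this paper. Its first case is the pentagon problem of Erd\H{o}s, solved by Grzesik~\cite{G} and by Hatami, Hladk\'y, Kr\'al', Norine and Razborov~\cite{HHKNR}. Grzesik and Kielak~\cite{GK} determined the asymptotics for all other pairs with $k=\ell+2$, and proposed the following extension.

\begin{conj}[\cite{GK}]\label{conj}
For all odd $k>\ell\ge3$, the balanced blow-up of $C_{\ell+2}$ attains $\ex(n,C_k,C_\ell)$ asymptotically.
\end{conj}

Beke and Janzer~\cite{BJ} proved the exact result for $k=\ell+2$ and large $n$. They also showed that Conjecture~\ref{conj} fails when $k$ is large in terms of $\ell$, because an unbalanced blow-up of $C_{\ell+2}$ does better. This leaves the question of whether \emph{some} blow-up of $C_{\ell+2}$ is always extremal (cf.~\cite{BJ}). To our knowledge, no case with $k>\ell+2$ was known. We answer the question, in exact form, for all but finitely many pairs. For odd $k\ge g\ge5$, put
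\[
\tau(k,g)=\max_y\sum y_{i_1}y_{i_2}\cdots y_{i_k},
\]
where $y$ ranges over the probability vectors on $V(C_g)$ and the sum is over all closed walks $(i_1,\ldots,i_k)$ in $C_g$.

\begin{thm}\label{thm:main}
There is an absolute constant $k_0$ such that the following holds for all odd $k>\ell\ge3$ with $k\ge k_0$. If $n$ is sufficiently large, then every $n$-vertex $C_\ell$-free graph with $\ex(n,C_k,C_\ell)$ copies of $C_k$ is a blow-up of $C_{\ell+2}$. In particular,
\[
\ex(n,C_k,C_\ell)=\Bigl(\frac{\tau(k,\ell+2)}{2k}+o(1)\Bigr)n^k.
\]
\end{thm}

Thus the theorem covers every $k$ when $\ell$ is large, and it covers long odd cycles in triangle-free graphs. Our second result shows where Conjecture~\ref{conj} breaks down, and evaluates the constant at both ends of the range.

\begin{thm}\label{thm:weights}
Let $k>\ell\ge3$ be odd.
\begin{enumerate}
\item[\textup{(i)}] If $\ell$ is sufficiently large and $k-\ell\le\frac25\ell^{1/3}$, then Conjecture~\ref{conj} holds, and
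\[
\ex(n,C_k,C_\ell)=\Bigl(\frac{\ell+2}{k}\binom{k}{(k-\ell-2)/2}+o(1)\Bigr)\Bigl(\frac n{\ell+2}\Bigr)^k.
\]
\item[\textup{(ii)}] If $\ell$ is sufficiently large and $k-\ell\ge33\ell^{1/3}$, then Conjecture~\ref{conj} fails.
\item[\textup{(iii)}] If $\ell$ is fixed and $k\to\infty$, then $\tau(k,\ell+2)=(1+o(1))\,k\,2^{-k}\bigl(\frac2{ek}\bigr)^{\ell-1}$.
\end{enumerate}
\end{thm}

We prove Theorem~\ref{thm:main} by finding one independent set through which all odd cycles pass. Cutting the graph at this set gives a homomorphism to $C_{\ell+2}$, so the optimal class sizes need not be known. The use of vertex weights goes back to Motzkin and Straus~\cite{MS}, and the passage to the exact result follows the stability method of Simonovits~\cite{S}. As in~\cite{LW}, we separate a heavy part of the graph from a light part, though the two parts are defined and treated differently here.

\medskip
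\noindent{\bf Organization.}
Section~\ref{s2} fixes notation and lists the results we quote. Theorems~\ref{thm:main} and~\ref{thm:weights} are proved in Sections~\ref{s3} and~\ref{s4}. Section~\ref{s5} discusses what remains open.

\section{\normalsize Some notation and preliminaries}\label{s2}

For a graph $G$ with vertex set $V$, we write $N(v)$ and $N(S)$ for neighbourhoods, and $N_r[v]$ for the ball of radius $r$ around $v$. A \textit{blow-up} of a graph replaces its vertices by independent sets and its edges by complete bipartite graphs. We write $G\to C_g$ if $G$ has a homomorphism to $C_g$. The \textit{odd girth} of $G$ is the length of a shortest odd cycle, or equivalently of a shortest odd closed walk. Logarithms are natural.

A \textit{weighted graph} $(G,x)$ has vertex weights $x(v)\ge0$. Put $x(U)=\sum_{v\in U}x(v)$ and $d(v)=x(N(v))$. We call $(G,x)$ \textit{normalized} if $x(V)=1$. The weight of a pair or of a walk is the product of the weights of its vertices, with repetitions. Let $W_r(u,v)$ be the total weight of the walks of length $r$ from $u$ to $v$, with the two ends left out of the product.

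Throughout, $k\ge g\ge5$ are odd. A \textit{closed $k$-walk} is a sequence of $k$ vertices in which cyclically consecutive terms are adjacent. Put
\[
T_v=T_v(G,x)=W_k(v,v),\qquad T=T(G,x)=\sum_vx(v)T_v,
\]
so that $T$ is the total weight of the closed $k$-walks. Let $\tau=\tau(k,g)$, and let $\tau^*=\tau^*(k,g)\ge\tau$ be the supremum of $T$ over all normalized weighted graphs of odd girth at least $g$. For every such graph and every weighting $y$,
\begin{equation}\label{eq:opt}
T(G,y)\le\tau^*y(V)^k.
\end{equation}
The polynomial $T$ has nonnegative coefficients, and $\partial T/\partial x(v)=kT_v$. Hence adding $\delta$ to the weight of $v$ increases $T$ by at least $k\delta T_v$. We call $(G,x)$ \textit{nearly optimal} if it is normalized, its weights are positive, its odd girth is at least $g$, and
\[
T_v\ge(1-k^{-2})\tau^*\quad\text{for every vertex }v.
\]

The operator $(Kf)(v)=\sum_{u\in N(v)}x(u)f(u)$ is self-adjoint on $L^2(x)$. Its spectral radius $\lambda$ is at most $\max_vd(v)$. Since $\tr K^2\le x(V)^2$, we have
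\begin{equation}\label{eq:trace}
T=\tr K^k\le\lambda^{k-2}x(V)^2.
\end{equation}

We use the following three results.

\begin{lem}[\cite{MS}]\label{lem:MS}
The edges of a triangle-free weighted graph $(G,x)$ have total weight at most $x(V)^2/4$.
\end{lem}

\begin{lem}[\cite{E}]\label{lem:super}
Let $F'$ be a fixed blow-up of a graph $F$. Every $n$-vertex $F'$-free graph has $o(n^{|V(F)|})$ copies of $F$.
\end{lem}

\begin{lem}[\cite{Fox}]\label{lem:removal}
For fixed $F$, an $n$-vertex graph with $o(n^{|V(F)|})$ copies of $F$ becomes $F$-free after the deletion of $o(n^2)$ suitable edges.
\end{lem}

\section{\normalsize Proof of Theorem~\ref{thm:main}}\label{s3}

We need four lemmas. The main work is in the last two, which show that nearly optimal graphs map to $C_g$ when $g$ is large, and when $g$ is fixed and $k$ is large.

\begin{lem}\label{lem:cut}
Let $G$ have odd girth at least $g$, and let $S$ be an independent set such that $G-S$ has a bipartition $(X,Y)$. If each vertex of $N(S)\cap X$ has a common neighbour with each vertex of $N(S)\cap Y$, then $G\to C_g$.
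\end{lem}

\begin{proof}
A path in $G-S$ from $N(S)\cap X$ to $N(S)\cap Y$ has odd length, so its length is at least $g-2$. Put $\varphi=0$ on $S$. For $v\notin S$, put $\varphi(v)=1+\dist_{G-S}(N(S)\cap X,v)$ if this number is at most $g-2$. Otherwise put $\varphi(v)=g-2$ if $v\in X$, and $\varphi(v)=g-1$ if $v\in Y$. Then $\varphi$ changes by exactly one along each edge of $G-S$, and takes only the values $1$ and $g-1$ on $N(S)$.
\end{proof}

\begin{lem}\label{lem:basic}
The following statements hold.
\begin{enumerate}
\item[\textup{(i)}] $\tau\ge2^{-k}(ek)^{-g}$.
\item[\textup{(ii)}] Every triangle-free weighted graph has a vertex $v_0$ such that the edges between the disjoint sets $N(v_0)$ and $N(N(v_0))$ have weight at least $\lambda^2$. In particular, $2\lambda\le x(N_2[v_0])$.
\item[\textup{(iii)}] If $k$ is large, then every nearly optimal graph has $1-2\lambda\le2g\log k/k$.
\item[\textup{(iv)}] There are nearly optimal graphs with $T$ arbitrarily close to $\tau^*$.
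\end{enumerate}
\end{lem}

\begin{proof}
For (i), let $m=k-g+2$. Give weight $m/2k$ to two adjacent vertices of $C_g$ and weight $1/k$ to the others. Some closed $k$-walk has weight $(m/2k)^mk^{2-g}$, and $(m/k)^m\ge e^{m-k}$.

For (ii), note that $\lambda^2$ is at most the largest row sum of $K^2$, which is $\max_{v_0}\sum_{u\in N(v_0)}x(u)d(u)$.

For (iii), part (i) and \eqref{eq:trace} give $(2\lambda)^{k-2}\ge(ek)^{-g}/8$. Now use $1-2\lambda\le-\log(2\lambda)$.

For (iv), take a graph with $T$ close to $\tau^*$, maximize $T$ over its normalized weightings, and delete the vertices of weight zero. By Lagrange multipliers, $T_v=T$ for all remaining vertices.
\end{proof}

\begin{lem}\label{lem:large}
There is $g_0$ such that, for all odd $k\ge g\ge g_0$, every nearly optimal $(G,x)$ satisfies $G\to C_g$.
\end{lem}

\begin{proof}
Let $g'\le k$ be the odd girth of $G$. Since $\tau^*(k,g')\le\tau^*(k,g)$ and $C_{g'}\to C_g$, we may assume that $g'=g$. In this proof, asymptotic notation refers to $g\to\infty$ and is uniform in $k$ and $(G,x)$.

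Choose a random closed $k$-walk with probability proportional to its weight, and let $\nu(U)$ be its number of visits to $U\subseteq V$. Then $\E\nu(U)=k\sum_{v\in U}x(v)T_v/T\ge kx(U)-1/k$. Applying this also to $V\setminus U$ gives
\begin{equation}\label{eq:visits}
|\E\nu(U)-kx(U)|\le1/k.
\end{equation}

\begin{claim}\label{c:deep}
There is a nonempty set $Z$ with $|Z|=o(g)$ such that $D=\{v:\dist(v,Z)\ge6\}$ satisfies $\E\nu(D)\le(1+o(1))g$.
\end{claim}

\begin{proof}[\bf Proof of Claim~\ref{c:deep}]
Put $\delta=(\log k)^2/k$, and call $v$ \emph{thin} if $d(v)\le\delta$. By Lemma~\ref{lem:basic}, there is a vertex $v_0$ with $x(V\setminus N_2[v_0])\le2g\log k/k$. Take a maximal set of non-thin vertices outside $N_3[v_0]$ whose pairwise distances are at least three. Their neighbourhoods are disjoint and avoid $N_2[v_0]$, so there are at most $2g/\log k$ of them. Let $Z$ consist of these vertices and $v_0$. Every vertex at distance at least four from $Z$ is thin.

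Obtain $y$ from $x$ by multiplying the weights in $D$ by $\theta=1/(4\delta)$. Split the operator of $(G,y)$ into blocks according to $D'=\{v:\dist(v,Z)\ge5\}$ and its complement. The block on $V\setminus D'$ has norm at most $1/2$ by Lemma~\ref{lem:basic}(ii). The block on $D'$ has norm at most $\theta\delta=1/4$. The edges between the two parts join thin vertices outside $D$, so the off-diagonal block has norm at most $\delta$. Hence the whole operator has norm at most $1/2+4\delta^2$. As $y(V)\le k$ and $k\delta^2=o(1)$, Jensen's inequality and \eqref{eq:trace} give
\[
T\,\theta^{\E\nu(D)}\le T\,\E\,\theta^{\nu(D)}=T(G,y)=O(k^22^{-k}).
\]
By Lemma~\ref{lem:basic}(i), $\E\nu(D)\log\theta\le g\log(ek)+2\log k+O(1)$. Finally, $\log\theta=(1-o(1))\log k$.
\end{proof}

Let $C=c_0c_1\cdots c_{g-1}$ be a shortest odd cycle. Distances between its vertices are the same in $G$ as in $C$, since a shortcut would give a shorter odd closed walk.

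\begin{claim}\label{c:close}
Every vertex is at distance $o(g)$ from $C$.
\end{claim}

\begin{proof}[\bf Proof of Claim~\ref{c:close}]
Choose an integer $\rho\to\infty$ with $\rho|Z|=o(g)$. Let $u\in V$, $U=N_\rho[u]$ and $\sigma=\rho^{-1/2}$. Every closed $k$-walk from $u$ has at least $2\rho$ further terms in $U$. Multiply the weights in $U$ by $1+\sigma$, and then add $1/k$ to the weight of $u$. By \eqref{eq:opt}, $(1+\sigma)^{2\rho}T_u\le\tau^*e^{1+\sigma kx(U)}$. Therefore
\[
kx(N_\rho[u])\ge2\rho-3\sqrt\rho\qquad\text{for every }u.
\]

Let $v$ be a vertex, and put $R=\min\{\dist(v,C),(g-1)/2\}$. Since $T_v>0$, the component of $v$ is not bipartite, so it contains a shortest path of length $(g-1)/2$ starting at $v$. Place centres $2\rho+1$ steps apart on $C$, and on the part of this path within distance $R-2\rho-1$ of $v$. This gives $(g+R)/(2\rho+1)-O(1)$ disjoint balls of radius $\rho$. All but $O(|Z|)$ of them lie in $D$. Hence $kx(D)\ge(1-o(1))(g+R)-o(g)$. By Claim~\ref{c:deep} and \eqref{eq:visits}, $R=o(g)$.
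\end{proof}

\begin{claim}\label{c:section}
There are disjoint independent sets $V_{-2},\ldots,V_2$ such that
\begin{enumerate}
\item[\textup{(a)}] $N(V_j)\subseteq V_{j-1}\cup V_{j+1}$ for $|j|\le1$;
\item[\textup{(b)}] every closed $k$-walk visits each $V_j$, and $\E\nu(V_j)=1+o(1)$;
\item[\textup{(c)}] $G-V_0$ has a bipartition with $V_{-1}$ and $V_1$ in opposite classes.
\end{enumerate}
\end{claim}

\begin{proof}[\bf Proof of Claim~\ref{c:section}]
Fix a positive integer $R=o(g)$ that bounds all distances to $C$. For each vertex $v$, choose a nearest vertex $c_{\pi(v)}$ of $C$, with $0\le\pi(v)<g$. Put $r(v)=\dist(v,C)$ and $f(v)=\dist(c_0,v)$. If $vw$ is an edge, then $c_{\pi(v)}$ and $c_{\pi(w)}$ are at most $2R+1$ apart on $C$. If $\pi(v)<g/2$, then $|f(v)-\pi(v)|\le R$. Define
\[
U_i=\{v:\pi(v)<g/2,\ f(v)=i\},\qquad I=\{i:4R+4\le i\le g/2-4R-4\}.
\]
Let $i\in I$. Every neighbour $w$ of $U_i$ has $\pi(w)<g/2$, and $f(w)\ne i$ because $2i+1<g$. So $N(U_i)\subseteq U_{i-1}\cup U_{i+1}$.

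We show that $G-U_i$ is bipartite. Let $P=\bigcup_{j<i}U_j$. Put $\pi'=\pi+g$ on $P$, and $\pi'=\pi$ elsewhere. Every edge $vw$ of $G-U_i$ satisfies $|\pi'(v)-\pi'(w)|\le2R+1$, as the following cases show.
\begin{itemize}
\item If $v,w\in P$, both values of $\pi$ lie in $[0,g/2)$.
\item If $v,w\notin P$, both values of $\pi$ lie in $(3R,g)$.
\item If only $v$ is in $P$, then $f(w)\le i$. Hence $\pi(w)>g/2$, while $\pi(v)<g/2-3R$.
\end{itemize}
Thus $vw$ lies on a closed walk of length $1+r(v)+r(w)+|\pi'(v)-\pi'(w)|<g$, and this length must be even. So $\pi'+r$ modulo $2$ is a proper colouring of $G-U_i$. For $v\in U_{i-1}\cup U_{i+1}$, there is a closed walk of length $\pi(v)+r(v)+f(v)<g$, so $\pi(v)+r(v)\equiv i+1\pmod2$. As $g$ is odd, $U_{i-1}$ and $U_{i+1}$ receive opposite colours.

Reversing the direction of $C$ gives similar sets $U_i'$. The sets $U_i,U_i'$ with $i\in I$ are disjoint, there are $g-o(g)$ of them, and every closed $k$-walk visits each of them. All but at most $22|Z|$ of them lie in $D$. By Claim~\ref{c:deep}, the nonnegative numbers $\E\nu(\cdot)-1$ have sum $o(g)$ over the sets that lie in $D$. Hence some five consecutive sets $U_i$ satisfy (b).
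\end{proof}

\begin{claim}\label{c:complete}
If $j=\pm1$ and $Y=V_{j-1}\cup V_{j+1}$, then $x(Y\setminus N(a))=o(1/k)$ for every $a\in V_j$.
\end{claim}

\begin{proof}[\bf Proof of Claim~\ref{c:complete}]
By \eqref{eq:visits}, each of $V_{j-1},V_j,V_{j+1}$ has weight $(1+o(1))/k$. Call a closed $k$-walk \emph{clean} if it visits each of these sets exactly once. The random walk is clean with probability $1-o(1)$. In a clean walk, the visits to $V_{j\pm1}$ are the two terms next to the visit to $V_j$.

Let $T_a'$ be the contribution of clean walks to $T_a$. We have $k\sum_{a\in V_j}x(a)(T_a-T_a')=o(T)$, so some $a_0\in V_j$ has $T_{a_0}-T'_{a_0}=o(T)$. Let $\alpha_\pm$ be the proportion of the weight of $V_{j\pm1}$ that lies in $N(a_0)$. Move all the weight of $V_j$ to $a_0$, and move all the weight of $V_{j\pm1}$ proportionally to $V_{j\pm1}\cap N(a_0)$. Counting only clean walks, \eqref{eq:opt} gives
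\[
\frac{kx(V_j)T'_{a_0}}{\alpha_+\alpha_-}\le\tau^*.
\]
Since $T'_{a_0}\ge(1-o(1))\tau^*$, it follows that $\alpha_\pm=1-o(1)$ and $T_{a_0}=(1+o(1))\tau^*$.

Define a measure $\mu$ on $Y^2$ by $\mu(v,v')=x(v)x(v')W_{k-2}(v,v')$ if $v,v'$ have a common neighbour in $V_j$, and $\mu(v,v')=0$ otherwise. Then $T_a=\mu(N(a)^2)$ for $a\in V_j$. If $v,v'\in N(a)$, add a twin of weight $1/k$ for each of $v,a,v'$. Counting the closed walks that use the three new vertices once each and consecutively, we get $k^{-2}W_{k-2}(v,v')\le e^3\tau^*$ from \eqref{eq:opt}. Hence $\mu(Y^2\setminus N(a_0)^2)=o(\tau^*)$, and so $\mu(Y^2)=(1+o(1))\tau^*$.

Now let $a\in V_j$ be arbitrary, and put $U=Y\setminus N(a)$. Then $\mu(U\times Y)\le\mu(Y^2)-T_a=o(\tau^*)$. The clean walks that visit $U$ have weight at most $2kx(V_j)\mu(U\times Y)=o(T)$. The other walks contribute $\E\nu(Y)-2\,\mathbb P(\text{clean})=o(1)$ at most to $\E\nu(U)$. Thus $\E\nu(U)=o(1)$, and \eqref{eq:visits} proves the claim.
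\end{proof}

By Claim~\ref{c:complete}, any two vertices of $V_{-1}\cup V_1$ have a common neighbour in $V_0$. Apply Lemma~\ref{lem:cut} with $S=V_0$.
\end{proof}

\begin{lem}\label{lem:fixed}
Let $g\ge5$ be fixed and odd, and put $p=g-3$. For all sufficiently large odd $k$, every nearly optimal $(G,x)$ satisfies $G\to C_g$. Moreover, $\tau^*=(1+o(1))k2^{-k}(2/(ek))^p$ as $k\to\infty$.
\end{lem}

\begin{proof}
Here asymptotic notation refers to $k\to\infty$ and is uniform in $(G,x)$ and in the vertices considered. Put $\eps=\log k/k$. By Lemma~\ref{lem:basic}, there are disjoint sets $A_0,B_0$ joined by edges of weight at least $1/4-O(\eps)$. Define
\[
A=\{v:x(N(v)\cap B_0)>0.3\},\qquad B=\{v:x(N(v)\cap A_0)>0.3\},
\]
and put $H=A\cup B$ and $L=V\setminus H$. The sets $A,B$ are disjoint because $G$ is triangle-free. Call a non-adjacent pair in $A\times B$ \emph{missing}. By Markov's inequality, $A$ and $B$ have weight $1/2+O(\sqrt\eps)$, while $L$ and the set of missing pairs have weight $O(\eps)$. Any two vertices of $A$ have a common neighbour, and so do any two vertices of $B$. Hence both sets are independent. Each vertex of $A$ is joined to each vertex of $B$ by a walk of length three. Put
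\[
a(v)=\frac{x(N(v)\cap A)}{x(A)},\qquad b(v)=\frac{x(N(v)\cap B)}{x(B)},\qquad s(v)=\max\{a(v),b(v)\}.
\]
Then $s\ge0.59$ on $H$ and $s\le0.61$ on $L$. Also $a(v)b(v)=O(\eps)$ for all $v$.

The operator $K$ differs from that of the complete bipartite graph on $(A,B)$ by $O(\sqrt\eps)$ in the Hilbert--Schmidt norm. So it has eigenvalues $\lambda=1/2+o(1)$ and $\lambda'=-1/2+o(1)$, and all others are $O(\sqrt\eps)$. The two corresponding unit eigenfunctions are close in $L^2(x)$ to $\mathbf 1_A\pm\mathbf 1_B$. By the eigenvalue equation, both have absolute value $s(v)+o(1)$ at each $v\in H$. For $r\ge2$ we have $W_r(u,v)=\sum_i\lambda_i^r\psi_i(u)\psi_i(v)$ in an orthonormal eigenbasis, where $\sum_i\lambda_i^2\psi_i(u)^2=d(u)\le1$. Consequently,
\begin{equation}\label{eq:W}
\begin{aligned}
W_r(u,v)&=O(\lambda^r)&&(u,v\in V,\ r\ge1),\\
W_r(u,v)&\le(2+o(1))s(u)s(v)\lambda^r&&(u,v\in H,\ r\ge3).
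\end{aligned}
\end{equation}

An \emph{excursion} is a walk with ends in $H$ and a nonempty interior contained in $L$. It is \emph{odd} if its length has the opposite parity to that of the walks in $G[H]$ between its ends, and \emph{even} otherwise. Every closed $k$-walk that meets $H$ contains an odd excursion. By the odd girth condition, an odd excursion between $A$ and $B$ has length at least $p$, and if equality holds then its ends form a missing pair. An odd excursion with both ends in $A$, or both in $B$, has length at least $p+1$. Call the odd excursions that attain these bounds \emph{short}, of type $AB$, $AA$ or $BB$. Every other odd excursion has at least $p+1$ interior vertices.

If an interior vertex of an odd excursion has a neighbour in $H$, then the excursion splits there into two, one of which is odd. Comparing lengths gives the following facts.
\begin{enumerate}
\item[(E1)] In a short excursion $uw_1\cdots w_{p-1}v$ from $A$ to $B$, the only $w_i$ with a neighbour in $A$ is $w_1$, and the only one with a neighbour in $B$ is $w_{p-1}$. All pairs in $(N(w_1)\cap A)\times(N(w_{p-1})\cap B)$ are missing, so $a(w_1)b(w_{p-1})=O(\eps)$.
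\item[(E2)] In the interior $w_1\cdots w_p$ of a short excursion of type $AA$, only $w_1$ and $w_p$ have neighbours in $A$, and $a(w_1)+a(w_p)\le1$. Moreover, $b(w_i)\min\{a(w_1),a(w_p)\}=O(\eps)$ for every $i$. The symmetric statement holds for type $BB$.
\end{enumerate}

Put $\kappa=k(2/k)^p\lambda^k$ and
\[
\begin{aligned}
F={}&\sum_{AB}4kx(u)x(v)s(u)s(v)\prod_{i=1}^{p-1}kx(w_i)\\
&+\sum_{AA}2a(w_1)a(w_p)\prod_{i=1}^pkx(w_i)+\sum_{BB}2b(w_1)b(w_p)\prod_{i=1}^pkx(w_i).
\end{aligned}
\]
The first sum is over the short excursions from $A$ to $B$. The other two are over the interiors of short excursions of the indicated type, taken up to reversal. We call the vertices of $L$ and the missing pairs \emph{items}, and give them the \emph{costs}
\[
z(w)=kx(w)(1-s(w)^2),\qquad z(u,v)=2kx(u)x(v)(s(u)+s(v)).
\]
Let $\Lambda$ be the total cost.

\begin{claim}\label{c:first}
$T\le(1+o(1))\kappa F+o(\kappa)$ and $(2\lambda)^k\le e^{-\Lambda+o(1)}$.
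\end{claim}

\begin{proof}[\bf Proof of Claim~\ref{c:first}]
The closed $k$-walks with at most one visit to $H$ have weight $o(\kappa)$. For any other closed walk, choose an odd excursion, its direction and its starting position, and bound the remainder of the walk by \eqref{eq:W}. The short excursions give $(1+o(1))\kappa F$, and the others give $O(k\eps^{p+1}\lambda^k)=o(\kappa)$. This proves the first bound.

In particular, $T=O(k\eps^p\lambda^k)=o(\lambda^k)$. Since $T=\lambda^k+\lambda'^k+o(\lambda^k)$, we get $|\lambda'|=(1-o(1/k))\lambda$. Hence $\tr K^4\ge(2-o(1/k))\lambda^4$.

We bound $\tr K^4$ from above by counting closed $4$-walks. Let $\Lambda_0$ be the cost of the missing pairs. Choose two vertices from $A$ and two from $B$ independently, with probabilities proportional to the weights. By inclusion--exclusion up to the second term, none of the four pairs is missing with probability at most
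\[
1-\sum_{(u,v)\text{ missing}}\frac{x(u)x(v)}{x(A)x(B)}\bigl(4-2(1-s(u))-2(1-s(v))\bigr)+O(\eps^2)=1-\frac{4\Lambda_0}k+O(\eps^{3/2}).
\]
The closed $4$-walks inside $H$ have weight $2x(A)^2x(B)^2\le(1-x(L))^4/8$ times this probability. Those with one visit to $L$ have weight $\frac12\sum_{w\in L}x(w)s(w)^2+O(\eps^{3/2})$, and the rest have weight $O(\eps^2)$. Thus $8\tr K^4\le1-4\Lambda/k+o(1/k)$, which gives the second bound.
\end{proof}

Put $\tilde z(w)=(1-s(w)/10)z(w)$ for $w\in L$, and $\tilde z=z$ on missing pairs. Let $\tilde\Lambda$ be the sum of $\tilde z$ over all items.

\begin{claim}\label{c:F}
$F\le(1+o(1))(\tilde\Lambda/p)^p+o(1)$.
\end{claim}

\begin{proof}[\bf Proof of Claim~\ref{c:F}]
Let $\omega(t)=(1-t^2)(1-t/10)$, so that $\tilde z(w)=kx(w)\omega(s(w))$. For $t,t'\in[0,0.61]$ with $t+t'\le1$, we have
\begin{equation}\label{eq:omega}
\frac{2(1-t)}{2-t}\le\omega(t),\qquad 2tt'\le\omega(t)\omega(t').
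\end{equation}
The first inequality says that $t/10\le t(1-t)/(2+t-t^2)$. For the second, $2tt'/((1-t^2)(1-t'^2))$ is largest when $t+t'=1$, where it equals $2/((1+t)(2-t))\le0.9$.

Consider a term of type $AB$, and let $t=\max\{a(w_1),b(w_{p-1})\}$. By (E1), $\min\{s(u),s(v)\}\le1-t$. Hence
\begin{equation}\label{eq:harmonic}
4kx(u)x(v)s(u)s(v)=\frac{2s(u)s(v)}{s(u)+s(v)}\,z(u,v)\le\frac{2(1-t)}{2-t}\,z(u,v).
\end{equation}
By (E1) and \eqref{eq:omega}, the term is at most $(1+o(1))\tilde z(u,v)\prod\tilde z(w_i)$.

Let $\eta=\eps^{1/3}$, $P=\{w\in L:a(w)\ge\eta\}$ and $Q=\{w\in L:b(w)\ge\eta\}$. These sets are disjoint. Discard the terms of type $AA$ with $\{w_1,w_p\}\not\subseteq P$, and those of type $BB$ with $\{w_1,w_p\}\not\subseteq Q$. Their sum is $O(\eta\log^pk)=o(1)$. By (E2) and \eqref{eq:omega}, each remaining term of these types is at most $(1+o(1))\prod\tilde z(w_i)$.

Every retained term now corresponds to a product of $p$ items. Let $\Phi$ be the polynomial obtained by adding these products. It suffices to show that $\Phi(\zeta)\le(|\zeta|/p)^p$ for every nonnegative weighting $\zeta$ of the items, where $|\zeta|$ is its total weight.

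By (E1) and (E2), no product involves both $P$ and $Q$. Rescale the weights on $P$ and on $Q$ while keeping their sum fixed. The polynomial $\Phi$ is convex along this line, so we may assume that $\zeta$ vanishes on one of the two sets. By symmetry, let this set be $Q$. Then only types $AB$ and $AA$ remain.

Regard a missing pair $(u,v)$ as located at $v\in B$, and as the last item of its product. The locations of the $p$ items in any product then form the interior of a walk of length $g-2$ from $A$ to $A$. No odd walk from $A$ to $A$ is shorter. Hence, for $i\le h=p/2$, the $i$th item from either end belongs to the set $R_i$ of items located at distance exactly $i$ from $A$.

The middle pairs of the products form a graph on $R_h$. It is triangle-free, because the locations of a middle pair are adjacent in $G$. Fix a middle pair and $i<h$. The two items from $R_i$ are joined by walks of length $h-i$ to the two members of the pair, respectively. No vertex is joined in this way to both members, as $2(h-i)+1<g$. So the two items are chosen from disjoint subsets of $R_i$. Lemma~\ref{lem:MS} and the AM--GM inequality give
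\[
\Phi(\zeta)\le\prod_{i=1}^h\frac{\zeta(R_i)^2}4\le\Bigl(\frac{|\zeta|}p\Bigr)^p.\qedhere
\]
\end{proof}

We compare these bounds with a weighting of $C_g$. Give weight $1/k$ to $p-1$ consecutive vertices and weight $1/(2\sqrt k)$ to their two other neighbours. Divide the remaining weight equally between the last two vertices. The latter four vertices form a path. The Rayleigh quotient of the constant function shows that its spectral radius $\lambda_0$ satisfies $2\lambda_0\ge1-(p+o(1))/k$. The spectral expansion above applies to this bipartite path, and gives $W_{k-p}=(2+o(1))\lambda_0^{k-p}$ between its ends. Counting the closed walks that use each of the first $p-1$ vertices once, we obtain
\[
\tau\ge2k\cdot k^{1-p}\cdot\frac1{4k}\cdot(2+o(1))\lambda_0^{k-p}\ge(1-o(1))k2^{-k}(2/k)^pe^{-p}.
\]
The function $e^{-t}(t/p)^p$ has its unique maximum $e^{-p}$ at $t=p$. Since $T\ge(1-o(1))\tau$, Claims~\ref{c:first} and~\ref{c:F} force
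\begin{equation}\label{eq:tight}
\Lambda=p+o(1),\qquad\sum_{w\in L}kx(w)s(w)=o(1),\qquad F=1+o(1),\qquad T=(1+o(1))\kappa,
\end{equation}
and $(2\lambda)^k=e^{-p}+o(1)$. With Lemma~\ref{lem:basic}(iv), this proves the formula for $\tau^*$.

For $1\le i\le p-1$, let $V_i$ be the set of vertices that occur as $w_i$ in a short excursion from $A$ to $B$. These sets are disjoint. Indeed, a vertex in $V_i\cap V_j$ with $i<j$ would give an odd excursion of length less than $p$ if $j-i$ is even. If $j-i$ is odd, it would give an odd excursion of length $\min\{i+j,2p-i-j\}\le p$ with both ends in the same part. By \eqref{eq:tight}, types $AA$ and $BB$ contribute $o(1)$ to $F$. Hence $\Lambda_0\prod_iz(V_i)\ge1-o(1)$, and the AM--GM inequality gives
\begin{equation}\label{eq:layers}
\Lambda_0=1+o(1),\qquad kx(V_i)=1+o(1)\quad(1\le i\le p-1),\qquad kx(L)=p-1+o(1).
\end{equation}

\begin{claim}\label{c:light}
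Every $w\in L$ has $s(w)=o(1)$ and lies in some $V_i$. It is adjacent to all but $o(1/k)$ of the weight of each of $V_{i-1},V_{i+1}$ that exists. If $g=5$, the missing pairs outside $(N(w)\cap A)\times(N(w)\cap B)$ have cost $o(1)$.
\end{claim}

\begin{proof}[\bf Proof of Claim~\ref{c:light}]
We estimate $T_w$ according to the excursion that contains the initial vertex $w$. Walks with at most one visit to $H$ are again negligible.

Suppose that this excursion is $uwu'$, with $u,u'$ in the same part. Follow the walk from $u'$ to the first odd excursion. Once this excursion and its direction are given, parity leaves at most $k/2$ choices for its position. Apply \eqref{eq:W} to the two connecting walks. The $O(1)$ positions for which one of them has length less than three contribute $O(\kappa/k)$. The total is at most
\[
(1+o(1))\kappa F\cdot\lambda^{-2}\cdot\frac{a(w)^2+b(w)^2}4+o(\kappa)=(s(w)^2+o(1))T.
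\]
A longer even excursion has another vertex in $L$, so the same count gives $O(\eps T)$ for these.

If the excursion is odd, the proof of Claim~\ref{c:first} gives the bound $(1+o(1))\kappa F_w+o(\kappa)$. Here $F_w$ is the sum of the terms of $F$ that involve $w$, with the factor $kx(w)$ removed. Types $AA$ and $BB$ contribute $o(1)$ to $F_w$ by \eqref{eq:tight}, since one of $w_1,w_p$ differs from $w$. By \eqref{eq:omega} and \eqref{eq:harmonic}, type $AB$ contributes at most $\omega(s(w))\Sigma_w$, where
\[
\Sigma_w=\sum z(u,v)\prod_{w_i\ne w}kx(w_i)
\]
and the sum is over the short excursions from $A$ to $B$ through $w$. By \eqref{eq:layers}, $\Sigma_w\le1+o(1)$. As $T_w\ge(1-o(1))T$, we conclude that
\[
1-o(1)\le s(w)^2+(1-s(w)^2)(1-s(w)/10)\Sigma_w.
\]
Hence $s(w)=o(1)$ and $\Sigma_w=1+o(1)$. In view of \eqref{eq:layers}, this implies all the assertions.
\end{proof}

Suppose that an edge joins $V_i$ to $V_j$, where $i\le j$ and $j-i\ne1$. If $j-i$ is odd, the edge gives an odd excursion of length less than $p$. If $j-i$ is even, then Claim~\ref{c:light} gives a walk of length $\max\{j-i,2\}$ between its ends; for $g=5$ the ends have a common neighbour in $A$. We obtain an odd closed walk shorter than $g$. So the edges inside $L$ only join consecutive sets $V_i$.

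If $g\ge7$, then by (E1) all edges of $G-V_2$ join consecutive sets in the list $V_1,A,B,V_{p-1},\ldots,V_3$, which has even length. Any two vertices of $V_1\cup V_3$ have a common neighbour in $V_2$. So Lemma~\ref{lem:cut} applies with $S=V_2$. If $g=5$, then $L$ is independent, and the next claim allows us to apply Lemma~\ref{lem:cut} with $S=L$.

\begin{claim}\label{c:five}
If $g=5$, then every $u\in H$ with a neighbour in $L$ is adjacent to all but $o(1/k)$ of the weight of $L$.
\end{claim}

\begin{proof}[\bf Proof of Claim~\ref{c:five}]
Assume that $u\in A$. By Claim~\ref{c:light}, the rectangles $(N(w)\cap A)\times(N(w)\cap B)$ for $w\in L$ have weight $\Theta(1/k)$, and any two differ by weight $o(1/k)$. So there is $\beta$ with $b(w)=(1+o(1))\beta$ for all $w\in L$. Since $s=o(1)$ on $L$, we have $\beta=o(1)$ and $1/k=o(\beta)$. Put $U=B\setminus N(u)$ and $\gamma=kx(N(u)\cap L)$. Then $x(U)\ge(1/2-o(1))\beta$. Recall that $T=(4+o(1))\lambda^k/k$, and let $\mu(v,v')=x(v)x(v')W_{k-2}(v,v')$ for all $v,v'\in V$. We need three estimates.

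First, let $v,v'\in H$ and $r\in\{k-3,k-2\}$, and suppose that every walk of length $r$ between them contains an odd excursion. Then $W_r(v,v')=O(T)$. Indeed, the walks whose first or last edge meets $L$ contribute $O(x(L)\lambda^k)$. Those with an odd excursion elsewhere contribute $O(k\cdot k^{-2}\lambda^k)$. In particular,
\begin{equation}\label{eq:m1}
\mu(U^2)=O(x(U)^2T).
\end{equation}
Second, for $w\in L$ and $v\in B$, separating the neighbours of $w$ in $B$ from those in $A$ gives
\[
W_{k-2}(w,v)\le(1+o(1))\beta\lambda^{k-3}+O(T)=(2+o(1))\beta kT.
\]
Hence
\begin{equation}\label{eq:m2}
\mu\bigl((N(u)\cap L)\times B\bigr)\le(\gamma+o(1))\beta T.
\end{equation}
Third, for $v\in B$ write $T_v=\sum_{v'}x(v')W_2(v,v')W_{k-2}(v',v)$. The terms with $v'\notin B$ come from walks that use an edge meeting $L$ in the second step. These edges have weight $o(1/k)$, so the terms sum to $o(T)$. For $v'\in B$ we have $W_2(v,v')\le1/2+o(1)$. Therefore
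\begin{equation}\label{eq:m3}
\mu(U\times B)\ge(2-o(1))x(U)T.
\end{equation}

Add a new vertex of weight $k^{-2}$ with neighbourhood $B$. The graph stays triangle-free, so \eqref{eq:opt} gives $\mu(B^2)\le(1+O(1/k))\tau^*\le T_u+O(T/k)$. Since $T_u=\mu(N(u)^2)$ and $\mu(L^2)=O(T/k)$, it follows from \eqref{eq:m2} that
\[
2\mu(U\times B)-\mu(U^2)=\mu(B^2)-\mu((B\setminus U)^2)\le(2\gamma+o(1))\beta T.
\]
The left side is at least $\mu(U\times B)$, so \eqref{eq:m3} gives $x(U)=o(1)$. By \eqref{eq:m1} and \eqref{eq:m3}, the left side is then at least $(4-o(1))x(U)T\ge(2-o(1))\beta T$. Thus $\gamma\ge1-o(1)$, while $kx(L)=1+o(1)$.
\end{proof}

This completes the proof of the lemma.
\end{proof}

It remains to pass from weighted graphs to $C_\ell$-free graphs.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Put $g=\ell+2$. Lemma~\ref{lem:large} covers all $g\ge g_0$, and Lemma~\ref{lem:fixed} covers each of the finitely many smaller $g$ once $k$ is large. So there is $k_0$ such that, for $k\ge k_0$, every nearly optimal graph maps to $C_g$. Fix such a $k$. A normalized graph that maps to $C_g$ has $T\le\tau$, so $\tau^*=\tau$ by Lemma~\ref{lem:basic}(iv). Asymptotic notation now refers to $n\to\infty$.

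\begin{claim}\label{c:exact}
There are $\eta>0$ and $n_1$ with the following property. If $G$ is a $C_\ell$-free graph on $n\ge n_1$ vertices, and every vertex lies in at least $(\tau/2-\eta)n^{k-1}$ copies of $C_k$, then $G\to C_g$.
\end{claim}

\begin{proof}[\bf Proof of Claim~\ref{c:exact}]
Suppose not, and take a sequence of counterexamples with $n\to\infty$ and $\eta\to0$. Each has at least $(\tau-o(1))n^k$ closed $k$-walks. For odd $r\le\ell$, the cycle $C_\ell$ lies in a blow-up of $C_r$. By Lemmas~\ref{lem:super} and~\ref{lem:removal}, we can delete $o(n^2)$ edges to make the odd girth at least $g$.

Next, while the current graph has $m$ vertices and some vertex starts fewer than $(1-k^{-2})\tau m^{k-1}$ closed $k$-walks, delete that vertex. The difference between $\tau m^k$ and the number of closed $k$-walks is always nonnegative, and is $o(n^k)$ at the start. Each deletion decreases it by at least $(\tau/k-o(1))m^{k-1}$. So only $o(n)$ vertices are deleted. The final graph, with uniform weights, is nearly optimal, and hence maps to $C_g$.

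Assign the deleted vertices arbitrarily to get a partition $U_0,\ldots,U_{g-1}$ of $V(G)$. Along a subsequence, $|U_i|/n\to y_i$, where $T(C_g,y)=\tau$. Every closed $k$-walk of $C_g$ uses all its edges, so all $y_i$ are positive. It follows that $G$ differs from the blow-up with classes $U_i$ in only $o(n^2)$ pairs. Also $T_i(C_g,y)=\tau$ for all $i$, by Lagrange multipliers. We shall use the following consequence. If $C_g$ has a walk of length $r\ge1$ from $i$ to $j$, then any subsets of $U_i$ and $U_j$ of linear size are joined in $G$ by a path of length $r$ that avoids any two given vertices.

Choose any vertex $v$ in each graph, and pass to a subsequence on which $|N(v)\cap U_i|/|U_i|\to\alpha_i$. If $j\notin\{i,i\pm2\}$, then $C_g$ has a walk of length $g-4=\ell-2$ from $i$ to $j$. As $G$ is $C_\ell$-free, $\alpha_i\alpha_j=0$ for such $i,j$. Hence $\alpha$ is supported on $\{i-1,i+1\}$ for some $i$. The number of $k$-cycles through $v$ is at most
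\[
\Bigl(\frac12\sum_{j,j'\in\{i-1,i+1\}}\alpha_j\alpha_{j'}y_jy_{j'}W_{k-2}(j,j')+o(1)\Bigr)n^{k-1},
\]
where $W$ refers to $(C_g,y)$. The sum equals $\tau$ if $\alpha_{i-1}=\alpha_{i+1}=1$. Otherwise it is smaller, because $W_{k-2}(i-1,i+1)>0$. Thus every vertex $v$ has an index $\varphi(v)$ such that $v$ is adjacent to all but $o(n)$ vertices of $U_{\varphi(v)-1}\cup U_{\varphi(v)+1}$.

Suppose that $uv$ is an edge with $\varphi(v)-\varphi(u)\not\equiv\pm1\pmod g$. After possibly exchanging $u$ and $v$, this difference is congruent to one of $0,2,\ldots,g-3$. Then $C_g$ has a walk of length $g-5$ from a neighbour of $\varphi(u)$ to a neighbour of $\varphi(v)$. So $N(u)$ and $N(v)$ are joined by a path of length $g-5$ avoiding $u$ and $v$; when $g=5$, this path is a common neighbour. We obtain a $C_\ell$. Hence $\varphi$ is a homomorphism, a contradiction.
\end{proof}

Let $f(n)$ be the largest number of $k$-cycles in an $n$-vertex blow-up of $C_g$. Then $f(n)=(\tau/2k+o(1))n^k$, and $\ex(n,C_k,C_\ell)\ge f(n)$. Duplicating a vertex that lies in the most $k$-cycles shows that $f(m+1)\ge(1+k/m)f(m)$. By increasing $n_1$, we may assume that $f(m)-f(m-1)\ge(\tau/2-\eta/2)m^{k-1}$ for all $m>n_1$.

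Let $G$ be an extremal graph on $n$ vertices. While the current graph has $m>n_1$ vertices and some vertex lies in fewer than $(\tau/2-\eta)m^{k-1}$ copies of $C_k$, delete that vertex. Each deletion increases the excess of the number of $k$-cycles over $f(m)$ by at least $\eta m^{k-1}/2$. If any deletion occurs, the final excess is at least $\eta n^{k-1}/2$. For large $n$ this is impossible, because the final graph either has $n_1$ vertices or maps to $C_g$ by Claim~\ref{c:exact}.

So no deletion occurs, and $G$ is a spanning subgraph of a blow-up of $C_g$ with the same number of $k$-cycles. All classes of this blow-up have linear size, so each of its edges lies on a $k$-cycle. Therefore $G$ is the whole blow-up.
\end{proof}

\section{\normalsize Proof of Theorem~\ref{thm:weights}}\label{s4}

Part (iii) follows from Lemma~\ref{lem:fixed}, since $\tau^*=\tau$ for large $k$. For (i) and (ii), write $g=\ell+2$ and $k=g+2j$. If $k<3g$, every closed $k$-walk winds exactly once around $C_g$ and makes $j$ backward steps. The uniform weighting then has
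\begin{equation}\label{eq:uniform}
T=2g\binom kjg^{-k}.
\end{equation}

\begin{proof}[\bf Proof of (i)]
We have $(j+1)^3\le g/100$. By Theorem~\ref{thm:main} and \eqref{eq:uniform}, it suffices to show that the uniform weighting is the only maximizer of $T$ on $C_g$. This follows from the AM--GM inequality if $j=0$, so let $j\ge1$.

Consider the closed walks that wind in the positive direction and make $m_i$ backward steps along the edge $\{i,i+1\}$. They visit $i$ exactly $\nu_i=1+m_{i-1}+m_i$ times. Some $m_i$ is zero, since $j<g$; cut the walk at this edge. Up to its $k$ rotations, the walk is then specified by ordering the exits from each vertex, subject only to the last exit being forward. Hence, for positive weights $u=(u_i)$,
\[
T(u)=2kS_j\prod_iu_i,\qquad S_r=\sum_{|m|=r}c(m),\qquad c(m)=\prod_i\binom{m_{i-1}+m_i}{m_i}(u_iu_{i+1})^{m_i},
\]
where $m$ ranges over nonnegative integer vectors and $|m|=\sum m_i$. Let $m$ be random with $|m|=j$ and probability $c(m)/S_j$.

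Suppose that $1\le u_i\le M\le j+1$ for all $i$, and put $\xi=8M^2j/g\le0.08$. Increasing an entry of $m$ does not decrease $c(m)$, so $rS_r\ge gS_{r-1}$. Thus $S_{j-r}\le(j/g)^rS_j$. If $m_i>0$, consider the maximal run of positive entries that contains $m_i$. There are at most $r2^{r-1}$ possible runs with sum $r$, and removing such a run divides $c(m)$ by at most $(4M^2)^r$. Therefore
\begin{equation}\label{eq:back}
\E m_i\le\frac12\sum_{r\ge1}r^2\xi^r\le\xi.
\end{equation}

By homogeneity, the maximizers of $\Psi(u)=\log T(u)-\sum u_i$ are the maximizers of $T$ on the simplex, multiplied by $k$. Each satisfies $u_i=\E\nu_i\in[1,j+1]$. By \eqref{eq:back}, each therefore lies in $[1,2]^g$. In the variables $\log u_i$, the Hessian of $\Psi$ is $\operatorname{Cov}(\nu)-\operatorname{diag}(u)$. On $[1,2]^g$, the Cauchy--Schwarz inequality and \eqref{eq:back} with $M=2$ give
\[
\operatorname{Var}\sum_it_i\nu_i\le2j\sum_it_i^2\,\E(\nu_i-1)\le\frac{128j^2}g\sum_it_i^2\le\frac13\sum_it_i^2
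\]
for every real vector $t$. So $\Psi$ is strictly concave there in these variables. The maximizer is unique, hence invariant under rotation, hence uniform.
\end{proof}

\begin{proof}[\bf Proof of (ii)]
For large $\ell$ we have $j^3\ge4096g>3e^7g$. It suffices to show that the uniform weighting does not attain $\tau$.

Suppose first that $k<3g$. The weighting in the proof of Lemma~\ref{lem:basic}(i) gives $\tau\ge2k(j+1)^{2j+2}k^{-k}$. We have $\binom kj\le(3eg/j)^j$ and $(k/g)^k\le e^{6j}$. So the ratio of $\tau$ to \eqref{eq:uniform} is at least $(j^3/(3e^7g))^j>1$.

If $k\ge3g$, the uniform weighting has $T\le g(2/g)^k$. Lemma~\ref{lem:basic}(i) gives $\tau\ge2^{-k}(ek)^{-g}\ge2^{-k}(3eg)^{-k/3}$, which is larger when $g$ is large.
\end{proof}

\section{\normalsize Concluding Remarks}\label{s5}

Theorem~\ref{thm:main} leaves finitely many pairs $(k,\ell)$ undecided. Both of the main lemmas need $k$ to be large, and we have not computed $k_0$. In particular, our argument says nothing about $7$-cycles in triangle-free graphs, and it does not reprove the pentagon theorem. We expect that there are no exceptions.

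\begin{pb}
Is every extremal graph for $\ex(n,C_k,C_\ell)$ a blow-up of $C_{\ell+2}$ for all odd $k>\ell\ge3$ and all sufficiently large $n$?
\end{pb}

Theorem~\ref{thm:weights} locates the failure of Conjecture~\ref{conj} only up to a constant factor. By Theorem~\ref{thm:main}, the precise location depends only on the polynomial that defines $\tau(k,g)$.

\begin{pb}
Is there a constant $c$ such that, as $\ell\to\infty$, the balanced blow-up stops being asymptotically extremal at $k-\ell=(c+o(1))\ell^{1/3}$?
\end{pb}

\end{document}
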